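\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal M}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Pseudofree $\Z/3$-actions on $K3$ surfaces, directly]
{A direct approach to pseudofree $\Z/3$-actions on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Nakamura proved that locally linear pseudofree $\Z/3$-actions on a
$K3$ surface fall into four types, that all four occur, and that one of them
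does not occur smoothly on the standard $K3$ surface. We give a short proof
that uses neither the realization theorem of Edmonds and Ewing nor the
vanishing theorem of Fang. All four types are built from two linear
transformations of the projective plane.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be the oriented topological $4$-manifold underlying a $K3$ surface,
and let $G$ be a group of order $3$ with generator $g$. A $G$-action on a
closed manifold is \emph{pseudofree} if it has only finitely many fixed
points. Our aim is a simpler proof of the following result of X.~Liu and
N.~Nakamura, and of the classification from which they deduce it.

\begin{Theorem}[\cite{LN}]\label{thm:main0}
Some locally linear pseudofree $G$-action on $X$ is not topologically
conjugate to any smooth action on the standard $K3$ surface.
\end{Theorem}

The precise statement needs some notation, which we take from \cite{LN}.
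Put $\zeta=e^{2\pi i/3}$. Near an isolated fixed point of a locally linear
action, $g$ has one of the following forms in oriented coordinates
$(z_1,z_2)\in\C^2$.
\begin{itemize}
\item Type $(+)$: $(z_1,z_2)\mapsto(\zeta z_1,\zeta^2z_2)$.
\item Type $(-)$: $(z_1,z_2)\mapsto(\zeta z_1,\zeta z_2)$, or equivalently
$(\zeta^2z_1,\zeta^2z_2)$.
\end{itemize}
The two types are mirror images, as one sees by conjugating $z_2$. We write
$m_\pm$ for the number of fixed points of type $(\pm)$. Choose a
$G$-invariant orthogonal splitting $H^2(X;\R)=H^+\oplus H^-$ into positive
and negative definite parts, of dimensions $b_+=3$ and $b_-=19$. The
dimensions of the fixed subspaces of $H^2$ and $H^\pm$ are written $b_2^G$
and $b_\pm^G$. For a smooth structure on $X$, let $\SW(c_0)$ be the
Seiberg--Witten invariant of the $\Spin^c$-structure $c_0$ induced by the
spin structure.

Theorem~\ref{thm:main0} is obtained by taking an action of type $A_1$ below.

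\begin{Theorem}[\cite{LN}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item The invariants of a locally linear pseudofree $G$-action on $X$ form
a row of Table~\ref{tab}, and every row comes from such an action.
\item If an action of type $A_1$ is smooth for some smooth structure on $X$,
then $\SW(c_0)\equiv0\pmod3$ for that structure. In particular, the standard
$K3$ surface has no smooth action of type $A_1$.
\end{enumerate}
\end{Theorem}

\begin{table}[h]
\caption{The four types}\label{tab}
\begin{tabular}{l|c|c|c|c|c|c|c}
Type & $\#X^G$ & $m_+$ & $m_-$ & $b_2^G$ & $b_+^G$ & $b_-^G$ & $\Sign(X/G)$\\
\hline
$A_0$ & $6$ & $6$ & $0$ & $10$ & $3$ & $7$ & $-4$\\
$A_1$ & $9$ & $3$ & $6$ & $12$ & $3$ & $9$ & $-6$\\
$A_2$ & $12$ & $0$ & $12$ & $14$ & $3$ & $11$ & $-8$\\
\hline
$B$ & $3$ & $0$ & $3$ & $8$ & $1$ & $7$ & $-6$
\end{tabular}
\end{table}

\begin{Remark}
In \cite{LN} and its sequel \cite{LN2}, the actions come from $G$-invariant
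lattices and the realization theorem of A.~L.~Edmonds and J.~H.~Ewing
\cite{EE}. That theorem depends on surgery with fundamental group $G$, which
is needed to create a locally linear fixed point. The main new point here is
an explicit construction in which all fixed points are present from the
start, in smooth manifolds. The only nonsmooth step replaces three disjoint,
cyclically permuted pieces by contractible ones. Thus the simply connected,
non-equivariant case of Freedman's theory suffices, and no invariant
lattices have to be found.
\end{Remark}

\begin{Remark}
Capping homology spheres by contractible manifolds is M.~Freedman's device
\cite{Fr}. For $\Z/2$ and $\Z/2\times\Z/2$, Y.~Kato \cite{Kato} also avoids
\cite{EE}, by taking connected sums with freely permuted $E_8$-manifolds.
The nine lines in Lemma~\ref{lem:Z} are the classical dual Hesse
configuration. Holomorphic actions of types $A_0$ and $B$ are well known
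\cite{Ni,Zh,AS}.
\end{Remark}

\begin{Remark}
Assertion (2) is deduced in \cite{LN} from the mod $p$ vanishing theorem of
F.~Fang \cite{Fang}, whose proof uses finite-dimensional approximation of
the monopole map and equivariant $K$-theory. Nakamura \cite{Na} reproved
that theorem by counting free orbits in the finite-dimensional
approximation. The counting idea in \S\ref{sec:2} is his, and the index in
Lemma~\ref{lem:index} is the one found in \cite{LN}. We apply the count
directly to the usual definition of the invariant, by the standard reduction
of a Fredholm degree to a transverse preimage. The approximation theory is
then not needed.
\end{Remark}

\section{The proof of assertion (1)}\label{sec:1}

We quote two results of Freedman. In the second we have included the fact
that an indefinite even unimodular form is determined by its rank and
signature.

\begin{Theorem}[\cite{Fr}, {\cite[9.3C, 10.1]{FQ}}]\label{thm:Fr}
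\leavevmode
\begin{enumerate}
\item[(a)] Every integral homology $3$-sphere bounds a compact contractible
topological $4$-manifold.
\item[(b)] A closed, oriented, simply connected topological $4$-manifold
with even intersection form and $(b_+,b_-)=(3,19)$ is
orientation-preservingly homeomorphic to $X$.
\end{enumerate}
\end{Theorem}

We first show that there are at most four types. Given an action, put
$t=\tr(g|H^+)$ and $u=\tr(g|H^-)$. An $n$-dimensional real representation of
$G$ with $r$ rotation planes has trace $n-3r$ and a fixed subspace of
dimension $n-2r$. Hence
\[
t\in\{0,3\},\quad u\equiv1\pmod 3,\quad
b_+^G=\frac{3+2t}3,\quad b_-^G=\frac{19+2u}3.
\]
The Lefschetz formula and the $G$-signature formula (see \cite[\S14B]{Wall}
for locally linear actions) read
\[
m_++m_-=2+t+u,\qquad \tfrac13(m_+-m_-)=t-u.
\]
So $m_+=1+2t-u$ and $m_-=1-t+2u$. Both are nonnegative, which leaves
\[
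(t,u)=(3,1),\ (3,4),\ (3,7),\ (0,1).
\]
Since $\Sign(X/G)=b_+^G-b_-^G$, these are the rows $A_0,A_1,A_2,B$. In
particular, the number of fixed points determines the type.

We turn to existence. For $\epsilon\in\{1,\zeta\}$, let $G$ act on $\CP^2$ by
\begin{equation}\label{eq:g}
g[x:y:z]=[y:z:\epsilon x].
\end{equation}
The fixed points are the three points $[1:\lambda:\lambda^2]$ with
$\lambda^3=\epsilon$. The eigenvalues of $dg$ at such a point are the ratios
$\lambda'/\lambda$, where $\lambda'$ runs over the other two cube roots of
$\epsilon$. These ratios are $\zeta$ and $\zeta^2$, so all three points have
type $(+)$.

\begin{Proposition}\label{prop:sextic}
The types $A_0$ and $B$ occur holomorphically on the $K3$ surface
$\{w^2=x^6+y^6+z^6\}\subset\mathbb P(1,1,1,3)$, the double cover of $\CP^2$
branched along the Fermat sextic.
\end{Proposition}

\begin{proof}
The map $[x:y:z:w]\mapsto[y:z:\epsilon x:w]$ is a lift of \eqref{eq:g} of
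order $3$. Since $G$ acts trivially on any set with at most two elements,
the fixed points of the lift are all the points above the three fixed points
in $\CP^2$. At $(1,\lambda,\lambda^2)$ the sextic takes the value
$1+\epsilon^2+\epsilon^4$. This is $3$ for $\epsilon=1$, giving six fixed
points, and $0$ for $\epsilon=\zeta$, giving three.
\end{proof}

The types $A_1$ and $A_2$ will be glued from two halves, each cut out of a
blow-up of \eqref{eq:g}. Recall that a class $k\in H_2(Z;\Z)$ of a closed
oriented $4$-manifold $Z$ is \emph{characteristic} if
$k\cdot\alpha\equiv\alpha^2\pmod2$ for all $\alpha$.

\begin{Lemma}\label{lem:Z}
The manifold $Z=\CP^2\#12\overline{\CP}{}^2$ has smooth pseudofree
$G$-actions with $(m_+,m_-)=(3,0)$ and with $(m_+,m_-)=(0,6)$. For each of
them there is a compact $4$-dimensional submanifold $P\subset Z$, homotopy
equivalent to $S^2$, such that
\begin{enumerate}
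\item $P$, $gP$ and $g^2P$ are disjoint;
\item a generator $c$ of $H_2(P;\Z)$ has $c^2=-1$, and $c+gc+g^2c$ is
characteristic in $Z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both actions \eqref{eq:g} cyclically permute the cubics
\[
C=\{x^3=y^3\},\qquad gC=\{z^3=x^3\},\qquad g^2C=\{y^3=z^3\}.
\]
Each cubic consists of three concurrent lines. Any two of the cubics meet
transversely, exactly in the nine points of $Q=\{x^3=y^3=z^3\}$. Let $Z$ be
the blow-up of $\CP^2$ at $Q$ and at the orbit
$\{[1:1:0],[1:0:\epsilon],[0:1:1]\}$, which consists of one smooth point on
each cubic. The action lifts to $Z$.

If $\epsilon=\zeta$, no fixed point lies in $Q$, so $(m_+,m_-)=(3,0)$. If
$\epsilon=1$, all three lie in $Q$. Blowing up a point of type $(+)$ gives
charts $(z_1,z_2/z_1)$ and $(z_1/z_2,z_2)$, on which $g$ acts by the scalars
$\zeta$ and $\zeta^2$. Each fixed point is thus replaced by two of type
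$(-)$, and $(m_+,m_-)=(0,6)$.

The proper transform $F$ of $C$ is disjoint from $gF$ and $g^2F$. Let $h$ be
the class of a line, $e_q$ $(q\in Q)$ the exceptional classes over $Q$, and
$e,ge,g^2e$ the other three, with $e$ over $[1:1:0]$. Then
$c=[F]=3h-\sum e_q-e$ has square $-1$. The class
\[
c+gc+g^2c=9h-3\sum e_q-e-ge-g^2e
\]
is characteristic, because all its coefficients are odd.

The curve $F$ consists of three embedded spheres which pass through one
point and are otherwise disjoint. Take a small ball $D^4$ about that point.
The rest of each sphere is a disc, which we thicken to a $2$-handle. This
gives a neighborhood of $F$, which we choose thin enough to be disjoint from
its translates. Slide the first handle over the second and the third, so
that it represents the sum $c$ of the three spheres. Let $P$ be the union of
$D^4$ and this one handle.
\end{proof}

\begin{Lemma}\label{lem:Y}
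There are closed, oriented, simply connected topological $4$-manifolds $Y_+$
and $Y_-$, with even intersection forms and $(b_+,b_-)=(1,9)$, that carry
locally linear pseudofree $G$-actions with $(m_+,m_-)=(3,0)$ and $(0,6)$
respectively.
\end{Lemma}

\begin{proof}
Take either action of Lemma~\ref{lem:Z}. As $P\simeq S^2$ has the unimodular
form $(-1)$, its boundary is an integral homology sphere. By
Theorem~\ref{thm:Fr}(a), $\partial P=\partial\Delta$ with $\Delta$
contractible. Remove the interiors of $P$, $gP$ and $g^2P$ from $Z$, call
the result $W$, and set
\[
Y=W\cup_{G\times\partial P}(G\times\Delta).
\]
The action extends by permuting the three copies of $\Delta$. Its fixed
points are those of $Z$. They lie in the interior of $W$, where the action
is smooth, so the action on $Y$ is locally linear.

Both $P$ and $\Delta$ are simply connected. By van Kampen's theorem,
$\pi_1(Y)$ and $\pi_1(Z)$ are therefore the same quotient of $\pi_1(W)$, and
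so $\pi_1(Y)=1$. The Mayer--Vietoris sequence gives isometries
\[
H_2(Y)\cong H_2(W),\qquad
H_2(Z)\cong H_2(W)\oplus\Z c\oplus\Z gc\oplus\Z g^2c,
\]
where the sum is orthogonal. Hence $Y$ has $(b_+,b_-)=(1,12-3)$. Its form is
even, since $H_2(W)$ is orthogonal to a characteristic class.
\end{proof}

Two fixed points of opposite types have invariant ball neighborhoods that
are identified by an equivariant orientation-reversing map. So we can form
an equivariant connected sum at such a pair, and both points disappear.

Let $g$ act on $S^2\times S^2$ by rotating each factor through $2\pi/3$.
There are two fixed points of each type. Given $Y,Y'\in\{Y_+,Y_-\}$, we can
therefore form the equivariant sum
\[
Y\,\#\,(S^2\times S^2)\,\#\,Y'.
\]
The two fixed points that remain in $S^2\times S^2$ have the same types as
the two removed from $Y$ and $Y'$. Thus $(m_+,m_-)$ for the sum is the total
for $Y$ and $Y'$. The sum is simply connected and has an even form with
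$(b_+,b_-)=(3,19)$, so it is homeomorphic to $X$ by
Theorem~\ref{thm:Fr}(b). We obtain
\begin{itemize}
\item type $A_1$ from $Y_+\#(S^2\times S^2)\#Y_-$, with $(m_+,m_-)=(3,6)$;
\item type $A_2$ from $Y_-\#(S^2\times S^2)\#Y_-$, with $(m_+,m_-)=(0,12)$.
\end{itemize}
Together with Proposition~\ref{prop:sextic}, this proves assertion (1).

\section{The proof of assertion (2)}\label{sec:2}

Fix a smooth structure on $X$, a smooth action of type $A_1$, and an
invariant metric. The spin structure is unique, so $g$ has two lifts to it.
They differ by $-1$, and exactly one has order $3$. Using that lift, $G$
acts on the spinor bundles $S^\pm$ and commutes with the Dirac operator $D$.

We recall the definition of $\SW(c_0)$, working in Sobolev completions of
high order. Let $a$ denote an imaginary $1$-form, $\psi$ a section of $S^+$,
$D_a$ the Dirac operator twisted by $a$, and $q(\psi)$ the quadratic term of
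the Seiberg--Witten equations. Since $b_1=0$, the gauge condition $d^*a=0$
leaves only the constant gauge transformations. The parametrized moduli
space and its projection to the space $i\Omega^+$ of perturbations are
\begin{gather*}
\M=\{(a,\psi)\mid d^*a=0,\ \psi\ne0,\ D_a\psi=0\}/S^1,\\
\pi\colon\M\to i\Omega^+,\qquad \pi[a,\psi]=d^+a-q(\psi).
\end{gather*}
The following standard facts involve no group action
\cite[Chapters 4--6]{Mo}.
\begin{itemize}
\item The linearization of $(a,\psi)\mapsto D_a\psi$ is onto at each point
of $\M$. So $\M$ is a Hilbert manifold, and $\pi$ is a smooth Fredholm map
of index $2\ind_\C D-b_+-1=0$.
\item The map $\pi$ is proper over the open set of forms with nonzero
harmonic part.
\item The determinant line of $d\pi$ extends to an orientable line bundle on
the connected space of irreducible configurations modulo gauge. Once it is
oriented, $\SW(c_0)$ is the signed count of the fiber of $\pi$ over any
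regular value with nonzero harmonic part.
\end{itemize}
For the standard $K3$ surface, $\SW(c_0)=\pm1$ \cite[Chapter 7]{Mo}. So it
is enough to prove that $3$ divides $\SW(c_0)$.

In our situation $G$ acts on $\M$, and $\pi$ is equivariant. Having odd
order, $G$ preserves each of the two orientations of the determinant line.
We need an index computation and an elementary fact about degrees.

\begin{Lemma}\label{lem:index}
Let $k_j$ be the multiplicity of the eigenvalue $\zeta^j$ of $g$ in
$\ker D-\operatorname{coker}D$. Then $(k_0,k_1,k_2)=(0,1,1)$.
\end{Lemma}

\begin{proof}
The Atiyah--Bott fixed point formula \cite{AB} gives
\[
k_0+k_1\zeta+k_2\zeta^2
=\sum_{p\in X^G}\frac{\tr(g|S^+_p)-\tr(g|S^-_p)}{|\det(1-dg_p)|}.
\]
Each denominator is $|1-\zeta|^4=9$. At a point of type $(+)$, $dg_p$ lies
in $SU(2)$ and so fixes $\Lambda^+=\mathfrak{su}(S^+_p)$. As $g^3=1$, it
follows that $g$ is the identity on $S^+_p$. On $S^-_p$ it is then an
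element of $SU(2)$ of order $3$, with trace $-1$. Such a point contributes
$1/3$, and its mirror image contributes $-1/3$. The sum is $(3-6)/3=-1$, so
$k_1=k_2=k_0+1$. Finally, $k_0+k_1+k_2=-\Sign(X)/8=2$.
\end{proof}

\begin{Lemma}\label{lem:degree}
Let $V$ be an oriented $n$-dimensional orthogonal representation of $G$, and
$U\subset V$ an open ball about $0$. Let $N$ be an oriented $n$-manifold
with a smooth orientation-preserving $G$-action, and $f\colon N\to U$ a
smooth proper equivariant map. If every component of $N^G$ has dimension
less than $\dim V^G$, then $3$ divides $\deg f$.
\end{Lemma}

\begin{proof}
By Sard's theorem there is a point $v\in U^G\setminus f(N^G)$. The action on
$N_0=N\setminus N^G$ is free, and $f-v$ defines a section of the vector
bundle $N_0\times_GV\to N_0/G$ with compact zero set. Make this section
transverse to zero by a compactly supported perturbation, and lift it to
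$N_0$. The signed number of zeros of the lift is $\deg f$. These zeros come
in orbits of size three, and the sign is constant on each orbit.
\end{proof}

We now reduce $\pi$ to a map $f$ of this kind. Choose a nonzero harmonic
form $\eta\in i\Omega^+$. It is $G$-invariant, because $b_+^G=b_+=3$. Since
$\pi^{-1}(\eta)$ is compact and $\pi$ is Fredholm, there is a
finite-dimensional subspace $V\subset i\Omega^+$ with
\begin{equation}\label{eq:trans}
\operatorname{im}d\pi_x+V=i\Omega^+
\end{equation}
for all $x\in\pi^{-1}(\eta)$. Replacing $V$ by $V+gV+g^2V$, we may assume
that $V$ is invariant. Condition \eqref{eq:trans} is open and $\pi$ is
proper near $\eta$. Hence the condition holds throughout
$N=\pi^{-1}(\eta+U)$, for a small ball $U\subset V$ about $0$. So $N$ is a
$G$-manifold of dimension $\dim V$, and
\[
f=\pi-\eta\colon N\to U
\]
is proper and equivariant. By \eqref{eq:trans}, the inclusions identify the
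kernel and cokernel of $df_x$ with those of $d\pi_x$. Orientations of $V$
and of the determinant line therefore give a $G$-invariant orientation of
$N$. Moreover, if $v$ is a regular value of $f$, then $\eta+v$ is a regular
value of $\pi$ with the same signed fiber. Thus $\deg f=\SW(c_0)$.

It remains to find the dimension of $N^G$ at a fixed point $x=[a,\psi]$.
Here $ga=a$ and $g\psi=\zeta^j\psi$ for some $j$. Multiply the action of $g$
on $S^\pm$ by $\zeta^{-j}$. This does not change the action on $\M$, and now
the pair $(a,\psi)$ itself is fixed. As the linearized Dirac equation is
onto, $d\pi_x$ has the same kernel and cokernel, as representations of $G$,
as the full linearization
\[
\bigl(\ker d^*\oplus\Gamma(S^+)\bigr)/\R i\psi\longrightarrow
i\Omega^+\oplus\Gamma(S^-).
\]
Before we divide by the invariant line $\R i\psi$, this operator is
$d^+\oplus D$ plus an equivariant compact operator. On invariant vectors,
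$d^+$ has index $-b_+^G$ and $D$ has real index $2k_j$. Consequently
\[
\dim_xN^G-\dim V^G=2k_j-b_+^G-1=2k_j-4,
\]
which is negative by Lemma~\ref{lem:index}. By Lemma~\ref{lem:degree}, $3$
divides $\SW(c_0)$. This proves assertion (2).

\begin{Remark}
As observed in \cite{LN}, assertion (2) applies to infinitely many smooth
structures. For odd coprime $p$ and $q$, the elliptic surface $E(2)_{p,q}$
is homeomorphic to $X$ and has $\SW(c_0)=\pm1$, and these surfaces represent
infinitely many diffeomorphism types (see \cite{FS} and \cite[\S3.3]{GS}).
Hence the action on $Y_+\#(S^2\times S^2)\#Y_-$ is not conjugate to a smooth
action on any of them.
\end{Remark}

\end{document}
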